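\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\spinc}{spin$^c$}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Pin}{Pin}

\title[A gluing formula for the families Bauer-Furuta invariant]{A Gluing Formula for the Families Bauer-Furuta Invariant along Rational Homology Spheres}
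\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a gluing formula for the families Bauer-Furuta invariant along an arbitrary bundle of rational homology 3-spheres. No condition is placed on the curvature or the structure group of this bundle, and the formula is equivariant for any compact Lie group of fibrewise symmetries, including $\Pin(2)$. It expresses the invariant as a pairing of two relative classes with values in fibrewise Conley indices. We deduce an excision formula and an equivariant connected sum formula along multisections. The latter contains Tomlin's connected sum formula \cite{T}.
\end{abstract}

\maketitle

\section{Introduction}

The Bauer-Furuta invariant \cite{BF} is the stable cohomotopy class of the Seiberg-Witten monopole map. Much of its usefulness comes from Bauer's theorem \cite{Ba} that it turns connected sums into smash products. Szymik \cite{Sz} and Baraglia-Konno \cite{BK} developed the invariant for families, and Tomlin \cite{T} extended Bauer's theorem to fibrewise connected sums along a section. Versions with extra symmetry were given by Sung \cite{Su} for certain finite group actions and by Lin \cite{Lin} for spin families over a circle. Bauer's method relies on the positive scalar curvature of the neck, which forces monopoles to decay along it. Tomlin remarks that it also applies when the cross-section of the neck is a spherical 3-manifold.

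Along a general neck monopoles do not decay, and the smash product has to be replaced by a pairing in Floer theory. For a single 4-manifold cut along a rational homology sphere this was done by Manolescu \cite{M1,M2}, with a correction to the gauge fixing by Khandhawit \cite{Kh}. Khandhawit-Lin-Sasahira \cite{KLS} proved a version for their unfolded spectra, and Miyazawa \cite{Mi} proved one for real invariants. For families, Konno-Taniguchi \cite{KT} defined relative invariants when the boundary bundle is trivialised. Sasahira-Stoffregen \cite{SS} constructed Floer spectra for families of 3-manifolds, and left gluing open. Meanwhile the families invariant has become a principal tool for studying diffeomorphisms, including Dehn twists along Seifert fibred 3-manifolds; see for instance \cite{Ko,KPT}.

In this paper we glue along any bundle of rational homology spheres. By a \emph{$G$-family} we mean a smooth family of \spinc{} manifolds over a compact manifold $B$, on which a compact Lie group $G$ acts fibrewise, with a linear or antilinear lift to the spinors. The basic examples are $G=S^1$, and $G=\Pin(2)$ for spin families. Let $Y\to B$ be a $G$-family of 3-manifolds along which a closed family splits. A \emph{Floer datum} on $Y$ is a finite dimensional approximation of the Seiberg-Witten flow, on a vector bundle $F\to B$, together with index pairs. It determines two fibrewise pointed spaces $I_1,I_2$ over $B$ and a pairing
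\[
\eps: I_1\wedge_B I_2\to S_F .
\]
Each of the two pieces $E_i$ has a relative class $\Psi(E_i)$ with values in $I_i$, which is built from that piece and the Floer datum alone.

\begin{theorem}\label{T:main}
Let $E=E_1\cup_Y E_2\to B$ be a $G$-family of closed 4-manifolds $X$, where the fibres $Y_b$ have $b_1(Y_b)=0$. Assume either that $X$ and $Y_b$ are connected, or that $b_1(X)=0$. Then for every sufficiently large Floer datum on $Y$,
\begin{equation}\label{E:main}
[\mu_E]=\eps\circ\big(\Psi(E_1)\wedge_\Jc\Psi(E_2)\big)
\end{equation}
in the $G$-equivariant stable cohomotopy of the Jacobian torus bundle $\Jc$.
\end{theorem}

Here and below, index bundles are identified by the linear parts of the homotopies in Section \ref{S:proof}. Call $Y$ \emph{minimal} if it has an invariant fibrewise metric for which, on every fibre, the Seiberg-Witten equations have no irreducible solution and the Dirac operator of the flat connection is invertible. In this case $I_1$ and $I_2$ are sphere bundles and we obtain an excision formula.

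\begin{theorem}\label{T:excision}
Let $Y$ be minimal. Let $E_1,E_3$ be $G$-families with boundary $Y$ and let $E_2,E_4$ be $G$-families with boundary $-Y$. If the four unions below satisfy the hypotheses of Theorem \ref{T:main}, then
\[
[\mu_{E_1\cup E_2}]\wedge[\mu_{E_3\cup E_4}]=[\mu_{E_1\cup E_4}]\wedge[\mu_{E_3\cup E_2}].
\]
For $G=S^1$ or $\Pin(2)$, every bundle whose fibre is a connected sum of spherical space forms is minimal.
\end{theorem}

Specialising to bundles of 3-spheres gives a connected sum formula in which both the group and the monodromy may permute the summands.

\begin{theorem}\label{T:sum}
Let $E_1',E_2'$ be $G$-families of closed 4-manifolds and let $\widetilde B\to B$ be a finite covering with a fibrewise $G$-action. Let $\widetilde B\to E_j'$ be equivariant embeddings over $B$ with normal bundles $\xi_j$. Suppose that an equivariant orientation reversing isomorphism $\xi_1\to\xi_2$ is given, with an equivariant lift to the \spinc{} structures. Let $E$ be the fibrewise connected sum along $\widetilde B$. Assume either that $\widetilde B=B$ and the fibres are connected, or that the fibre of $E$ has $b_1=0$. Then
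\[
[\mu_E]=[\mu_{E_1'}]\wedge_\Jc[\mu_{E_2'}].
\]
\end{theorem}

The main theorem of \cite{T} is the case $G=S^1$, $\widetilde B=B$. Our proof does not use it.

The use of the Conley index, and the plan of stretching the neck and truncating the equations on it, are Manolescu's \cite{M1,M2}. The use of spectral sections \cite{MP} to truncate in families is from \cite{SS}. Our argument differs from these in three ways. We keep the four dimensional Coulomb gauge everywhere, so the flow is governed by the extended Hessian of \cite{KM} and the gauge never has to be changed. We work in $L^2_{5/4}$, where sections can be cut and pasted along a hypersurface. Finally, we truncate only the nonlinear term and measure the flow in a truncated norm, so no quantitative control of the spectral sections is needed.

Two limits of the result should be stated. We do not treat cross-sections with $b_1>0$. We also do not prove that the spaces $I_i$ for different Floer data agree up to suspension, or compare them with the models of \cite{M1,SS}, which use another gauge. Neither statement is needed, because \eqref{E:main} is proved for every large datum and no datum appears in Theorems \ref{T:excision} and \ref{T:sum}.

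\section{Finite dimensional approximation}

Bundles, maps and homotopies are $G$-equivariant throughout, and Hilbert spaces are real. We write $S_U$ for the fibrewise one-point compactification of a vector bundle $U$. Any locally compact space over a compact base has such a compactification. A proper fibre preserving map from an open subset of one such space to another induces a fibrewise pointed map of compactifications, and fibre products become fibrewise smash products.

\subsection{Localised classes}

We need a local form of the construction in \cite{BF} and \cite[\S2]{T}. Let $\Ac,\Cc$ be Hilbert bundles over a compact $G$-manifold $P$. Consider bundle maps $f=l+c:\Ac\to\Cc$, where $l$ is a continuous family of linear Fredholm operators and $c$ is continuous and sends bounded sets to precompact sets. Such a map is proper on closed bounded sets. An \emph{isolated zero set} of $f$ is a compact invariant set that is open in $f^{-1}(0)$.

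An \emph{$\eta$-approximation} of $f$ on a bounded set $D$ consists of a finite rank bundle $W$, a linear map $\iota:W\to\Cc$ with $\im l+\im\iota=\Cc$, and a bounded continuous map $c':D\to W$ with $|c-\iota c'|<\eta$. These exist. By the Peter-Weyl theorem, the sections of $\Cc$ that span finite dimensional representations are dense. One takes $W$ to be spanned by finitely many of them, defines $c'$ by a partition of unity on $\overline{c(D)}$, and averages over $G$. Put
\[
U=\{(x,w)\in\Ac\oplus W: lx=\iota w\},\qquad f'(x,w)=w+c'(x).
\]
Then $U-W$ represents $\ind l$. Since $\iota f'(x,w)=lx+\iota c'(x)$, the zeros of $f'$ correspond bijectively to those of $l+\iota c'$.

Given an isolated zero set $Z$, let $D$ be a closed bounded neighbourhood of $Z$ containing no other zeros, and take $\eta<\inf_{\partial D}|f|$. The zero set of $f'$ over $\inte D$ is compact, so $f'$ maps a neighbourhood of it properly to a small open disk bundle in $W$. This gives a fibrewise map $S_U\to S_W$ and a class
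\[
[f,Z]\in\pi^0_G(P;\ind l).
\]
We stabilise in any universe containing the representations that occur in the sections of our bundles. For $G=S^1$ acting by constant gauge transformations, $\R^\infty\oplus\mathbb C^\infty$ will do. Adding a summand to $W$ suspends the map, and two choices of $c'$ are joined by a line segment. So the class is well defined, and depends only on $f$ near $Z$. For a bounded Fredholm map and $Z=f^{-1}(0)$ it is the Bauer-Furuta class. We use two properties.
\begin{itemize}
\item[(L1)] An isolated zero set of a map over $P\times[0,1]$ gives the same class at both ends. In particular the class does not depend on the splitting $f=l+c$.
\item[(L2)] Suppose $c$ takes values in a subbundle $\Cc'$ and $l$ maps onto $\Cc/\Cc'$. Then $f$ and its restriction $l^{-1}(\Cc')\to\Cc'$ have the same class.
\end{itemize}
For (L1), approximate over $P\times[0,1]$. For (L2), approximate the restriction; this is also an approximation of $f$, with the same $U$ and $f'$.

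\subsection{The Conley index over a base}\label{S:conley}

Let $\vp_t$ be a fibre preserving flow on a finite rank bundle $F\to B$. Let $Q\subset F$ be a compact \emph{isolating neighbourhood}, meaning that the union $\Inv Q$ of the complete orbits in $Q$ lies in $\inte Q$. An \emph{index pair} consists of compact sets $L\subset N\subset Q$ with the following properties: $\Inv Q\subset\inte(N\setminus L)$; an orbit segment in $N$ that starts in $L$ stays in $L$; and an orbit can leave $N$ only by passing through $L$. There exist $G$-invariant index pairs \cite{Sa,Fl}. The definition has two immediate consequences.
\begin{itemize}
\item[(C1)] The set of $y$ with $\vp_{[0,t]}(y)\subset N\setminus L$ is open in $N\setminus L$.
\item[(C2)] An orbit segment in $N$ whose final point is not in $L$ lies in $N\setminus L$.
\end{itemize}
Fix index pairs $(N_1,L_1)$ for $\vp$ and $(N_2,L_2)$ for the reverse flow. Let $I_i=N_i\cup_{L_i}B$ be the fibrewise compactification of $N_i\setminus L_i$, as in \cite{MRS}. By compactness there is $\kappa>0$ such that
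\begin{equation}\label{E:kappa}
\vp_{[-\kappa,\kappa]}(y)\subset Q\quad\Longrightarrow\quad y\in\inte(N_1\setminus L_1)\cap\inte(N_2\setminus L_2).
\end{equation}

We first define the pairing, which is a variant of the duality maps of McCord and Cornea \cite{Mc,Co}. The compact sets $K_1=\{y:\vp_{[-\kappa,0]}(y)\subset Q\}$ and $K_2=\{y:\vp_{[0,\kappa]}(y)\subset Q\}$ intersect outside $L_1\cup L_2$. Hence there is $\delta_0>0$ such that points of $K_1$ and $K_2$ in the same fibre and within distance $\delta_0$ both lie outside $L_1\cup L_2$. For $t\ge\kappa$ consider the pairs $(y_1,y_2)$ with
\[
\vp_{[0,t]}(y_1)\subset N_1\setminus L_1,\qquad \vp_{[-t,0]}(y_2)\subset N_2\setminus L_2,\qquad|\vp_ty_1-\vp_{-t}y_2|<\delta_0 .
\]
By (C1) they form an open subset of $(N_1\setminus L_1)\times_B(N_2\setminus L_2)$. By (C2) and the choice of $\delta_0$, the map $\vp_ty_1-\vp_{-t}y_2$ sends this set properly to the open $\delta_0$-disk bundle of $F$. We obtain
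\[
\eps:I_1\wedge_BI_2\to S_F,
\]
whose homotopy class is independent of $t$ and $\delta_0$.

Next let $f=l+c:\Ac\to\Cc$ be as above, over a base $P$ that maps to $B$. Let $e:\Ac\to F$ be a linear map covering $P\to B$, and let $D\subset\Ac$ be the closed disk bundle of radius $R$.

\begin{definition}
The pair $(f,e)$ is \emph{admissible} for $\vp$ if every $x\in D$ with $f(x)=0$ and $\vp_{[0,\infty)}(ex)\subset Q$ satisfies $\|x\|<R$ and $\vp_{[0,\infty)}(ex)\subset\inte Q$.
\end{definition}

Since $f$ is proper on $D$, admissibility gives $\eta>0$ and $t_0\ge2\kappa$ such that, for $x\in D$,
\begin{equation}\label{E:adm}
|f(x)|\le2\eta,\quad \vp_{[0,t_0]}(ex)\subset Q\quad\Longrightarrow\quad\|x\|<R,\quad\vp_{[0,\kappa]}(ex)\subset\inte Q.
\end{equation}
Choose an $\eta$-approximation on $D$, and $\delta>0$ with $\delta\|\iota\|\le\eta$. For $t\ge t_0$ let $\Omega_t$ be the set of $(x,w)\in U$ with
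\[
x\in D,\qquad|f'(x,w)|<\delta,\qquad\vp_{[0,t]}(ex)\subset Q,\qquad\vp_{[t/2,t]}(ex)\subset N_1\setminus L_1 .
\]
Such a point has $|f(x)|\le 2\eta$, so \eqref{E:adm} applies to it. By \eqref{E:kappa} its orbit lies in $\inte(N_1\setminus L_1)$ during $[\kappa,t/2]$. Together with (C1), this shows that $\Omega_t$ is open. It is also bounded, and (C2) shows that $(f',\vp_te)$ maps it properly to the fibre product of the open $\delta$-disk bundle of $W$ with $N_1\setminus L_1$. This defines the \emph{relative class}
\[
\Psi(f,e):S_U\to S_W\wedge_PI_1 ,
\]
where $I_1$ is pulled back to $P$. Running the construction over $P\times[0,1]$ shows that its stable class is independent of $t$, $\delta$ and the approximation. A pair that is admissible for the reverse flow has a relative class with values in $I_2$.

\begin{proposition}\label{P:finite}
Let $(f_1,e_1)$ over $P_1$ be admissible for $\vp$, and let $(f_2,e_2)$ over $P_2$ be admissible for the reverse flow. Over $P_1\times_BP_2$ define
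\[
\Gamma_T(x_1,x_2)=\big(f_1(x_1),\ f_2(x_2),\ \vp_T(e_1x_1)-\vp_{-T}(e_2x_2)\big).
\]
Let $Z_T$ be the set of zeros with $\|x_i\|\le R$ and $\vp_{[0,2T]}(e_1x_1)\subset Q$. For large $T$ this is an isolated zero set, and
\[
[\Gamma_T,Z_T]=\eps\circ\big(\Psi(f_1,e_1)\wedge\Psi(f_2,e_2)\big).
\]
\end{proposition}

\begin{proof}
Choose $\eta$, $t_0$ and approximations as above for both pairs, and let $T=2t$ with $t\ge t_0$. Replace $c_i$ by $(1-\tau)c_i+\tau\iota_ic_i'$ for $\tau\in[0,1]$. The zeros with $\|x_i\|\le R$ and $\vp_{[0,2T]}(e_1x_1)\subset Q$ form a compact set. Each has $|f_i(x_i)|\le\eta$, and its orbit segment runs from $e_1x_1$ to $e_2x_2$. Apply \eqref{E:adm} at the two ends and \eqref{E:kappa} in between. We find that $\|x_i\|<R$ and that the segment lies in $\inte Q$. So these zeros form an isolated zero set. By (L1), $[\Gamma_T,Z_T]$ is the class of the finite dimensional map
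\begin{equation}\label{E:fin}
\big(f_1',\ f_2',\ \vp_{2t}e_1-\vp_{-2t}e_2\big)
\end{equation}
at its zeros with $\|x_i\|\le R$ and orbit segment in $Q$.

Now form the composite in the statement, using the parameter $t$ in all three maps. It is induced by the restriction of \eqref{E:fin} to an open set that is mapped properly to a product of disk bundles. The zeros in this open set are those just described which also have their orbit in $N_1\setminus L_1$ during $[t/2,2t]$ and in $N_2\setminus L_2$ during $[2t,7t/2]$. These extra conditions hold automatically by \eqref{E:kappa}. Hence the two classes agree.
\end{proof}

\section{The families Bauer-Furuta invariant}

\subsection{Families with separating necks}

A $G$-family $E\to B$ is a smooth bundle of compact oriented manifolds with a \spinc{} structure on the vertical tangent bundle. The group $G$ acts smoothly on $E$, covering the identity of $B$ and preserving the fibre orientation. The action lifts to the spinor bundles by complex linear or antilinear isometries that respect Clifford multiplication for an invariant metric. Forms are imaginary valued, and antilinear elements conjugate them. An invariant connection on $E\to B$ provides equivariant local trivialisations, which we use to compare nearby fibres.

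Let $E=E_1\cup_YE_2$ be as in Theorem \ref{T:main}, with $E_i$ invariant and with fibres $X=X_1\cup_{Y_b}X_2$. The hypotheses have two consequences. The graph whose vertices are the components of $X_1$ and $X_2$, and whose edges are the components of $Y_b$, is a forest. Also $H^1(X;\Z)=H^1(X_1;\Z)\oplus H^1(X_2;\Z)$, and these groups vanish unless $Y_b$ is connected.

Choose an invariant fibrewise metric that is a product on a collar $[-3,3]\times Y$. Over the collar, identify the spinor bundles $\Sp^\pm$ with the pullback of the spinor bundle $\Sp$ of $Y$. Choose an invariant family of \spinc{} connections $A_0$ which on the collar is pulled back from connections on the $Y_b$ with flat determinant. To find the latter, average any family and remove its curvature by adding a coexact form. For a positive integer $T$, let $E(T)$ be obtained by inserting the \emph{neck} $[-T,T]\times Y$ between $E_1$ and $E_2$. We call $X_1$ and $X_2$ the \emph{caps}.

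Let $\Hc_i\to B$ have fibre $H^1(X_i;i\R)$, and let $\Jc_i$ be its quotient by the lattice $H^1(X_i;2\pi i\Z)$. Put $\Hc=\Hc_1\oplus\Hc_2$ and $\Jc=\Jc_1\times_B\Jc_2$. Choose a linear map $h_i$ that represents classes in $\Hc_i$ by closed forms vanishing on the collar. Choose a linear map $\pr_i:i\Omega^1(X_i)\to\Hc_i$ that sends closed forms to their classes and is given by integration against closed 3-forms vanishing on the collar. Both exist fibrewise, and they can be patched and averaged because the choices form convex sets. Write $h$ and $\pr$ for their sums. A lattice element $\theta$ determines a unique gauge transformation $g_\theta$ with $g_\theta^{-1}dg_\theta=h(\theta)$ and $g_\theta=1$ on the collar.

\subsection{The monopole map}

We use three standard facts about Sobolev spaces \cite[Ch.~1]{LM}, \cite[Ch.~2]{BCD}.
\begin{itemize}
\item[(S1)] If a 4-manifold is cut along a hypersurface, then $L^2_{1/4}$ is the direct sum of the $L^2_{1/4}$ spaces of the pieces. The space $L^2_{5/4}$ consists of the piecewise $L^2_{5/4}$ sections whose traces agree. The trace maps onto $L^2_{3/4}$.
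\item[(S2)] On a compact cylinder $I\times Y_b$ we have $L^2_s=L^2(I;L^2_s(Y_b))\cap L^2_s(I;L^2(Y_b))$ for $s\ge0$. Moreover $L^2_1\subset L^2_{1/4}(I;L^2_{3/4}(Y_b))$ and $L^2_{5/4}\subset C^0(I;L^2_{3/4}(Y_b))$.
\item[(S3)] In dimension $n$, multiplication $L^2_r\times L^2_s\to L^2_{r+s-n/2}$ is bounded if $r,s<n/2\le r+s$.
\end{itemize}
For $\theta\in\Hc$ put $A_\theta=A_0+h(\theta)$ and define
\[
\mu(\psi,a)=\big(D_{A_\theta+a}\psi,\ \ d^+a+\tfrac12F^+_{\det A_0}-\sigma(\psi),\ \ d^*a,\ \ \pr(a)\big),
\]
where $\sigma(\psi)$ is the self-dual form corresponding to $(\psi\psi^*)_0$. We complete the domain in $L^2_{5/4}$ and the target in $L^2_{1/4}$, with norms defined using $A_\theta$. The third entry of the target is required to have mean zero on each component of $X$. Dividing by the $g_\theta$ gives a map $\mu=l+c$ of Hilbert bundles over $\Jc$, with $l=(D_{A_\theta},d^+,d^*,\pr)$. The map $c$ is compact because it is bounded into $L^2_{1/2}$ on bounded sets. The zero set of $\mu$ is compact by the compactness theorem for monopoles.

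\begin{lemma}
The class $[\mu_E]=[\mu,\mu^{-1}(0)]\in\pi^0_G(\Jc;\ind l)$ is the families Bauer-Furuta invariant of $E$. It is unchanged when $E$ is replaced by $E(T)$.
\end{lemma}

\begin{proof}
The definition in \cite{BK,T} has an extra summand of locally constant functions, which is removed by (L2). The choices of metric, $A_0$, $h$ and $\pr$ form convex sets, and zero sets remain compact along paths of choices, so (L1) applies. For a general $h$ we normalise $g_\theta$ by asking that a logarithm of it have mean zero on $Y_b$. If $E$ has a section lying in the collar, linear interpolation joins this to the normalisation by that section used in \cite{BK,T}.

It remains to compare $L^2_{5/4}$ with $L^2_k$ for $k\ge4$. Approximate the $L^2_{5/4}$ map on a large disk bundle $D$, with $\iota$ valued in smooth sections. By elliptic bootstrapping, the zeros of $l+(1-\tau)c+\tau\iota c'$ in $D$ form a compact subset of $L^2_k$, and none lies on $\partial D$. By (L1) both classes equal that of $l+\iota c'$, whose finite dimensional model $f'$ is the same in both completions.
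\end{proof}

On the neck write $a=\alpha+\beta\,dt$ and regard $x=(\alpha,\beta,\psi)$ as a path of sections of $iT^*Y_b\oplus i\R\oplus\Sp$. After the usual identification of the target with the same bundle,
\[
\mu(x)=(\partial_t+\Lc)x+q(x),\qquad\Lc(\alpha,\beta,\psi)=(*d\alpha-d\beta,\ -d^*\alpha,\ D\psi).
\]
Here $q$ is pointwise quadratic and has no function component. The operator $\Lc$ is self-adjoint and elliptic, and on forms its square is the Hodge Laplacian. Let $V\to B$ be the bundle of $L^2$ sections for which $\beta$ has mean zero on each component of $Y_b$. Let $V_s$ be its $L^2_s$ version, with norm $\|x\|_s=\|(1+\Lc^2)^{s/2}x\|_{L^2}$. Since $b_1(Y_b)=0$, the operator $\Lc$ is invertible on the forms in $V$.

We may assume that all configurations are $V$-valued on the neck. To see this, let $\Cc'$ consist of the elements of the target whose function component has mean zero on every component of each cap and of each slice of the neck. It contains the image of $c$. Let $m_j(t)$ be the integral of $\beta$ over the $j$th component of $\{t\}\times Y_b$. By Stokes' theorem, the image of $lx$ in $\Cc/\Cc'$ records the derivatives $m_j'$ and, at each vertex of our graph, the signed sum of the adjacent endpoint values. The graph is a forest, so this is an isomorphism from the space of all $(m_j)$ onto $\Cc/\Cc'$. By (L2) we may restrict $\mu$ to the subbundle where all $m_j$ vanish, with target $\Cc'$. We do so from now on.

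Let $\Ac_i\to\Jc_i$ be the bundle of $L^2_{5/4}$ configurations on $X_i$ whose full boundary value $r_ix$ lies in $V_{3/4}$. The same formula as before defines $\mu_i:\Ac_i\to\Cc_i$, where the function component in $\Cc_i$ has mean zero on each component of $X_i$. Since $g_\theta=1$ on the collar, $r_i$ descends to a map $\Ac_i\to V_{3/4}$ covering $\Jc_i\to B$.

\subsection{The approximate flow}

The eigenspaces of $\Lc$ need not form bundles. We replace them by spectral sections, adapting the argument of Melrose-Piazza \cite{MP} to the group action. Write $V_{>\lambda}$, $V_{\le\lambda}$ and so on for the fibrewise spectral subspaces of $\Lc$.

\begin{lemma}\label{L:sections}
For every $\lambda>0$ there are $\Lambda>\lambda$ and an orthogonal splitting $V=V^-\oplus F\oplus V^+$ into $G$-subbundles such that
\[
V_{>\Lambda}\subset V^+\subset V_{>\lambda},\qquad V_{<-\Lambda}\subset V^-\subset V_{<-\lambda}.
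\]
\end{lemma}

\begin{proof}
Consider the orthogonal projection onto the boundary values of harmonic spinors on $X_1$. This is the Calder\'on projection. It is norm continuous in $b$ and differs from the negative spectral projection of $D$ by a compact operator \cite{BW,BLZ}. It is canonical, hence equivariant. Let $\Pi_0$ be its complement on spinors and the positive spectral projection on forms.

Let $k_u:\R\to[0,1]$ be zero below $u$, one above $u+1$ and linear in between. Then $k_u(\Lc)-\Pi_0$ is a continuous family of compact operators. As $G$ acts trivially on $B$, each isotypical summand of $\im\Pi_0$ has finite rank or is trivial by Kuiper's theorem. So $\im\Pi_0$ is exhausted by finite rank $G$-subbundles. It therefore has a $G$-subbundle $H$ of finite corank on which $\|k_\lambda(\Lc)-1\|\le\frac12$. The image $k_\lambda(\Lc)H$ is a subbundle contained in $V_{>\lambda}$, and its projection differs compactly from $\Pi_0$.

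Let $H'$ be the orthogonal complement of this image. It contains $V_{\le\lambda}$, and $k_\lambda(\Lc)$ is compact on it. For $u>\lambda+1$ we have $k_u=k_uk_\lambda$, and $k_u(\Lc)$ decreases strongly to zero as $u\to\infty$. So for large $u$ we have $\|k_u(\Lc)\|\le\frac12$ on $H'$, uniformly in $b$. Then $(1-k_u(\Lc))H'$ is a subbundle that contains $V_{\le\lambda}$ and is contained in $V_{\le u+1}$. Let $V^+$ be its orthogonal complement. Construct $V^-$ in the same way from $-\Lc$ and $1-\Pi_0$, and put $F=(V^-\oplus V^+)^\perp$.
\end{proof}

Fix such a splitting, with projections $\Pi^-$, $p$ and $\Pi^+$. The bundle $F$ has finite rank and consists of smooth sections. Fix a smooth $\chi:\R\to[0,1]$ that is supported in $(-1,1)$ and equals $1$ near $0$. Define
\begin{gather*}
\chi_\lambda=\chi(\Lc/\lambda),\qquad q_\lambda(x)=\chi_\lambda\, q(\chi_\lambda x),\\
\Lc'=\Pi^-\Lc\Pi^-+p\Lc p+\Pi^+\Lc\Pi^+,\qquad\Lc_\tau=(1-\tau)\Lc+\tau\Lc'.
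\end{gather*}
The difference $\Lc'-\Lc$ is a smoothing operator of finite rank.

In a single fibre write $x=x^<+x^0+x^>$, according to whether the eigenvalues of $\Lc$ lie below, in or above $[-\lambda,\lambda]$. This splitting is not continuous in $b$, and we use it only for estimates. It is preserved by $\Pi^\pm$, $p$ and $\Lc_\tau$. The operator $\Lc_\tau$ equals $\Lc$ on the middle summand, is at least $\lambda$ on $V_{>\lambda}$, and is at most $-\lambda$ on $V_{<-\lambda}$. The term $q_\lambda(x)$ depends only on $x^0$ and lies in the middle summand, which is contained in $F$.

Define a continuous family of norms by $\nu(x)=\|(1+\min(\Lc^2,\lambda^2))^{3/8}x\|_{L^2}$. Then
\begin{equation}\label{E:nu}
\nu(x)^2=\|x^0\|_{3/4}^2+(1+\lambda^2)^{3/4}\big(\|x^<\|_0^2+\|x^>\|_0^2\big),\qquad\nu(px)\le\nu(x)\le\|x\|_{3/4}.
\end{equation}
For $t\ge0$, the operator $e^{-t\Lc_\tau}$ on $V_{>\lambda}$ and the operator $e^{t\Lc_\tau}$ on $V_{<-\lambda}$ do not increase $\nu$. This is the reason for truncating the norm.

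For $R>0$ put $Q=\{y\in F:\nu(y)\le R\}$. Let $\vp$ be the flow on $F$ of
\[
\dot y+v(y)=0,\qquad v(y)=\Lc'y+q_\lambda(y),
\]
where $q_\lambda$ is cut off outside a neighbourhood of $Q$ to make the flow complete. Finally, set
\[
f_1=(\mu_1,\Pi^-r_1),\qquad f_2=(\mu_2,\Pi^+r_2),\qquad e_i=p\,r_i .
\]
The linear part $l_i$ of $f_i$ is an Atiyah-Patodi-Singer boundary value problem, up to finite dimensional changes. It is therefore Fredholm; see \cite[Ch.~17]{KM} for integer Sobolev exponents, and interpolate.

\section{Monopoles on the neck}

In this section $M$ denotes a fibre of $E(T)$, or a cap with a half-infinite neck attached, or $\R\times Y_b$. The parameter $\theta$ ranges over a compact set that maps onto $\Jc$. Configurations on $M$ are locally $L^2_{5/4}$ and $V$-valued on the neck. Put
\[
|x|=\max\Big(\max_{\text{caps }X_i}\|x\|_{L^2_{5/4}(X_i)},\ \sup_t\|x(t)\|_{3/4}\Big),
\]
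where $t$ ranges over the neck. A \emph{block} is a cap or a piece $[n,n+1]\times Y_b$ of the neck. Let $\mu^{\lambda,\tau}$ be the monopole map with $q$ replaced by $(1-\tau)q+\tau q_\lambda$ on the neck. We call $x$ a \emph{$(\lambda,\eta)$-monopole} if, for some $\tau\in[0,1]$, the $L^2_{1/4}$ norm of $\mu^{\lambda,\tau}(x)$ is at most $\eta$ on every block.

\subsection{Sobolev estimates}

\begin{lemma}\label{L:sobolev}
Let $x$ be a $(\lambda,1)$-monopole with $|x|\le R'$. On every block, $x$ is bounded in $L^2_{5/4}$ and the nonlinear term of $\mu^{\lambda,\tau}(x)$ is bounded in $L^2_{1/2}$. The bounds depend on $R'$, but not on $M$, $\lambda$ or $\tau$.
\end{lemma}

\begin{proof}
The operator $\chi_\lambda$ is a contraction on each $V_s$ and commutes with $\partial_t$. So by (S2), every estimate below for $q$ holds for $q_\lambda$ with the same constant. By (S2) again, $x(t)$ is bounded in $L^2_{3/4}(Y_b)$ on the collars of the caps as well as on the neck. By (S3) on $Y_b$,
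\[
\|q(x)-q(x')\|_0\le C\big(\|x\|_{3/4}+\|x'\|_{3/4}\big)\|x-x'\|_{3/4},\qquad\|q(x)\|_{1/4}\le C\|x\|_{3/4}\|x\|_1 .
\]
The first inequality bounds the nonlinear term in $L^2$ on unit cylinders. The interior elliptic estimate then bounds $x$ in $L^2_1$, and hence in $L^2_{1/4}(I;L^2_{3/4}(Y_b))$, on unit cylinders within distance two of the neck.

The second inequality now bounds the nonlinear term in $L^2(I;L^2_{1/4}(Y_b))$. The first, inserted in the difference quotient formula for the fractional norm, bounds it in $L^2_{1/4}(I;L^2(Y_b))$. By (S2) it is bounded in $L^2_{1/4}$ on each side of a junction between cap and neck, and by (S1) it is bounded across the junction. A second elliptic estimate bounds $x$ in $L^2_{5/4}$ on the blocks of the neck. On the caps this bound is assumed. The last claim follows from (S3) in dimension four.
\end{proof}

\begin{lemma}\label{L:limit}
Let $x_j$ be $(\lambda_j,\eta_j)$-monopoles on $M_j$ with $|x_j|\le R'$, where $\lambda_j\to\infty$ and $\eta_j\to0$. Mark a block in each $M_j$. After passing to a subsequence, the marked manifolds converge to some $M$, and the $x_j$ converge in $L^2_{5/4}$ on compact sets to a solution of $\mu(x)=0$ with $|x|\le R'$.
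\end{lemma}

\begin{proof}
We may assume that $b_j$ and $\theta_j$ converge, and that the distance from the marked block to each cap is constant or tends to infinity. This determines $M$. By Lemma \ref{L:sobolev}, Rellich's theorem and (S1), a subsequence of the $x_j$ converges locally in $L^2_1$ and its nonlinear terms converge locally in $L^2_{1/4}$. The elliptic estimate upgrades the convergence of $x_j$ to $L^2_{5/4}$. In particular $x_j(t)\to x(t)$ in $V_{3/4}$. Since $\chi_{\lambda_j}\to1$ strongly, $q_{\lambda_j}(x_j(t))\to q(x(t))$ in $V_0$. Hence $\mu(x)=0$.
\end{proof}

\subsection{Uniform bounds}

\begin{proposition}\label{P:exact}
There is a constant $R_0>1$ such that every solution of $\mu(x)=0$ on any $M$ with $|x|<\infty$ satisfies $|x|\le R_0-1$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:sobolev} and bootstrapping, $x=(\psi,a)$ is smooth with bounded derivatives. The Weitzenb\"ock formula gives $\Delta|\psi|^2+\frac s2|\psi|^2+|\psi|^4\le0$, where $s$ is the scalar curvature. If $\sup|\psi|$ is not attained, then translates of $x$ converge to a solution on $\R\times Y_b$ that attains the same supremum. In either case $|\psi|^2\le\max(0,-\frac12\inf s)$. So $|\psi|$ and $|d^+a|$ are bounded independently of $x$ and $M$.

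We claim that there is a constant $C$, independent of $M$, such that
\begin{equation}\label{E:linear}
\sup|a|\le C\sup|d^+a|
\end{equation}
for all bounded smooth $a$ that are $V$-valued on the neck and satisfy $d^*a=0$ and $\pr(a)=0$. Otherwise there is a sequence with $\sup|a_j|=1$ and $\sup|d^+a_j|\to0$. Interior $L^p$ estimates give uniform H\"older bounds. Marking blocks on which $|a_j|$ exceeds $\frac12$, we obtain a nonzero bounded limit $a$ on some $M$, with $d^+a=0$ and satisfying the same conditions.

On the neck $(\partial_t+\Lc)a=0$, and $\Lc$ is invertible on the forms in $V$. Expanding in eigenvectors shows that $a=0$ if $M=\R\times Y_b$, and that otherwise $a$ decays exponentially along any ends. Stokes' theorem gives $\int da\wedge da=0$, so $da=0$. As $\pr(a)=0$, we have $a=du$ with $u$ bounded. Then $\|a\|_{L^2}^2=\langle u,d^*a\rangle=0$. This contradiction proves \eqref{E:linear}.

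Thus $\sup|x|$ is bounded by a universal constant. Elliptic estimates then bound $x$ on all blocks, first in $L^4_1$ and then in $L^2_2$. This bounds $|x|$.
\end{proof}

\begin{corollary}\label{C:approx}
For every $R'$ there are $\lambda_0$ and $\eta_0>0$ with the following property. If $\lambda\ge\lambda_0$, then every $(\lambda,\eta_0)$-monopole on any $M$ with $|x|\le R'$ satisfies $|x|\le R_0$.
\end{corollary}

\begin{proof}
Otherwise take counterexamples with $\lambda_j\to\infty$ and $\eta_j\to0$, and mark in each a block on which the bound fails. By Lemma \ref{L:limit} and (S2), a limit is an exact solution with $R_0\le|x|\le R'$. This contradicts Proposition \ref{P:exact}.
\end{proof}

\subsection{The relative classes}

Let $C_0$ bound the norms of the trace maps $r_i$. For the rest of the paper we take
\begin{equation}\label{E:large}
R\ge2R_0,\qquad R'=(2+2C_0)R,\qquad\lambda\ge\lambda_0(R').
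\end{equation}
These conditions do not involve the splitting of Lemma \ref{L:sections}.

\begin{lemma}\label{L:admissible}
The set $Q$ is an isolating neighbourhood. The pair $(f_1,e_1)$ is admissible for $\vp$, and $(f_2,e_2)$ is admissible for the reverse flow.
\end{lemma}

\begin{proof}
Let $y$ be a complete orbit in $Q$. The components $y^<$ and $y^>$ are bounded solutions of a hyperbolic linear equation, so they vanish. Thus $y=y^0$ is a $(\lambda,0)$-monopole on $\R\times Y_b$ with $|y|\le R$. Corollary \ref{C:approx} gives $\nu(y(t))\le R_0<R$.

Now suppose that $\|x_1\|\le R$ and $f_1(x_1)=0$, and that $y(t)=\vp_t(e_1x_1)$ lies in $Q$ for $t\ge0$. Then $y^<=0$, since otherwise it would grow exponentially. Together with $\Pi^-r_1x_1=0$, this gives $(r_1x_1)^<=0$. Extend $x_1$ over $[0,\infty)\times Y_b$ by
\[
x(t)=y^0(t)+e^{-t\Lc}(r_1x_1)^> .
\]
The traces match, so $x$ is a $(\lambda,0)$-monopole with $|x|\le R+C_0R\le R'$. Hence $|x|\le R_0$. It follows that $\|x_1\|\le R_0$ and $\|y^0(t)\|_{3/4}\le R_0$, and that
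\[
\nu(y^>(t))\le\nu(y^>(0))\le\|r_1x_1\|_{3/4}\le R_0 .
\]
By \eqref{E:nu}, $\nu(y(t))\le\sqrt2R_0<R$. The argument for $(f_2,e_2)$ is symmetric.
\end{proof}

\begin{definition}
A \emph{Floer datum} on $Y$, with its chosen metric and connection, consists of numbers $R$ and $\lambda$, a splitting as in Lemma \ref{L:sections}, and index pairs in $Q$ for $\vp$ and for its reverse. It is \emph{sufficiently large} if \eqref{E:large} holds. Section \ref{S:conley} then provides $I_1$, $I_2$ and $\eps$. The \emph{relative Bauer-Furuta class} of $E_i$ is the stable map over $\Jc_i$
\[
\Psi(E_i)=\Psi(f_i,e_i):S_{U_i}\to S_{W_i}\wedge_{\Jc_i}I_i,\qquad U_i-W_i=\ind l_i .
\]
\end{definition}

The right side of \eqref{E:main} is now defined, and lies in $\pi^0_G(\Jc;\ind l_1+\ind l_2-F)$.

\section{Proof of the Families Gluing Theorem}\label{S:proof}

Fix a sufficiently large Floer datum. We deform the monopole map of $E(T)$ to the map $\Gamma_T$ of Proposition \ref{P:finite}, for large $T$, keeping track of an isolated zero set. The first homotopy truncates the nonlinear term on the neck. The second removes the infinite dimensional part of the neck. The third replaces the remaining ordinary differential equation by its flow.

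\subsection{The first homotopy}

Consider $\mu^{\lambda,\tau}$ on $E(T)$ for $\tau\in[0,1]$. Its nonlinear part is compact by (S1)--(S3). The zeros with $|x|\le R'$ form a closed set. This set is bounded in $L^2_{5/4}$ by Lemma \ref{L:sobolev}, so it is compact. By Corollary \ref{C:approx} all its points have $|x|\le R_0<R'$, so it is an isolated zero set. At $\tau=0$ it contains every zero, by Proposition \ref{P:exact}. Therefore
\begin{equation}\label{E:first}
[\mu_E]=[\mu^{\lambda,1},Z],
\end{equation}
where $Z$ is the set of zeros with $|x|\le R'$, or equivalently with $|x|\le R_0$.

\subsection{The second homotopy}

Consider triples $(x_1,z,x_2)$, where $x_i\in\Ac_i$ and $z$ is a $V$-valued $L^2_{5/4}$ configuration on the neck. For $\tau,\omega\in[0,1]$ impose the equations
\begin{equation}\label{E:system}
\begin{gathered}
\mu_1(x_1)=0,\qquad\mu_2(x_2)=0,\qquad(\partial_t+\Lc_\tau)z+q_\lambda(z)=0,\\
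r_1x_1=\big(1-(1-\omega)\Pi^-\big)z(-T),\qquad r_2x_2=\big(1-(1-\omega)\Pi^+\big)z(T).
\end{gathered}
\end{equation}
Let $Z_{\tau,\omega}$ be the set of solutions with
\begin{equation}\label{E:region}
\|x_1\|\le R,\qquad\|x_2\|\le R,\qquad\nu(pz(t))\le R\quad\text{for all }t.
\end{equation}

\begin{lemma}\label{L:second}
The union of the sets $Z_{\tau,\omega}$ is bounded, and $Z_{0,1}=Z$. If $T$ is large, then the inequalities \eqref{E:region} are strict on every $Z_{\tau,\omega}$.
\end{lemma}

\begin{proof}
The outer components of $z$ satisfy linear equations, so
\begin{equation}\label{E:high}
z^>(t)=e^{-(T+t)\Lc_\tau}(r_1x_1)^>,\qquad z^<(t)=e^{(T-t)\Lc_\tau}(r_2x_2)^< .
\end{equation}
The middle component solves an ordinary differential equation in $F$ and has $\|z^0(t)\|_{3/4}\le R$. For fixed $T$ these facts bound $z$ in $L^2_{5/4}$.

At $(\tau,\omega)=(0,1)$, the system \eqref{E:system} is the equation $\mu^{\lambda,1}(x)=0$ by (S1). Points of $Z$ satisfy \eqref{E:region} by \eqref{E:nu}. Conversely, \eqref{E:region} and \eqref{E:high} give $|x|\le R+2C_0R\le R'$. So $Z_{0,1}=Z$.

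For the last claim, constants may depend on the Floer datum but not on $T$, $\tau$, $\omega$ or the point of $\Jc$. Since $\Lc_\tau-\Lc$ is smoothing, $\Lc_\tau$ and $\Lc$ define uniformly equivalent Sobolev norms. By \eqref{E:high}, the vectors $z^<(-T)$ and $z^>(T)$ are $O(e^{-\lambda T})$ in $V_2$. By the boundary conditions so are $(r_1x_1)^<$ and $(r_2x_2)^>$, and hence so are
\[
w_1=(r_1x_1)^<-e^{2T\Lc}(r_2x_2)^<,\qquad w_2=(r_2x_2)^>-e^{-2T\Lc}(r_1x_1)^> .
\]
Define $x$ to be $x_i$ on the caps and, on the neck,
\[
x(t)=z^0(t)+e^{-(T+t)\Lc}(r_1x_1)^>+e^{(T-t)\Lc}(r_2x_2)^<+\frac{(T-t)w_1+(T+t)w_2}{2T}.
\]
Then $x(-T)=r_1x_1$ and $x(T)=r_2x_2$, so $x$ is a configuration on a fibre of $E(T)$. We have $x^0=z^0$, so $\mu^{\lambda,1}(x)$ is just $\partial_t+\Lc$ applied to the last term. This is $O(e^{-\lambda T})$ in $L^2_1$ on each block. For large $T$ it follows that $x$ is a $(\lambda,\eta_0)$-monopole with $|x|\le R'$.

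Corollary \ref{C:approx} gives $|x|\le R_0$. Thus $\|x_i\|$, $\|r_ix_i\|_{3/4}$ and $\|z^0(t)\|_{3/4}$ are at most $R_0$. By \eqref{E:high}, so are $\nu(z^>(t))$ and $\nu(z^<(t))$. Hence $\nu(pz(t))\le\sqrt3R_0<R$.
\end{proof}

Fix $T$ large enough for Lemma \ref{L:second} and Proposition \ref{P:finite}. First keep $\omega=1$ and move $\tau$ from $0$ to $1$. This changes $\mu^{\lambda,1}$ by a compact linear term. By Lemma \ref{L:second}, the sets $Z_{\tau,1}$ form an isolated zero set of this homotopy.

At $\tau=1$ we apply (L2) twice. By (S1) and (L2), we may let $(x_1,z,x_2)$ vary freely and add $r_1x_1-z(-T)$ and $r_2x_2-z(T)$ to the map as extra components. Now write $z=z_-+y+z_+$ in $V^-\oplus F\oplus V^+$. The operator $\Lc'$ preserves this splitting, and $q_\lambda(z)=q_\lambda(y)\in F$. Since $\pm\Lc'$ is positive on $V^\pm$, expansion in eigenvectors shows that
\[
z_\pm\mapsto\big((\partial_t+\Lc')z_\pm,\ z_\pm(\mp T)\big)
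\]
is an isomorphism from $L^2_{5/4}$ onto $L^2_{1/4}\oplus V^\pm_{3/4}$. So (L2) lets us solve the corresponding linear equations for $z_\pm$. What remains is the case $\omega=1$ of the map
\begin{equation}\label{E:reduced}
(x_1,y,x_2)\mapsto
\begin{pmatrix}
\mu_1(x_1),\quad\Pi^-r_1x_1-\omega\,e^{2T\Lc'}\Pi^-r_2x_2\\[2pt]
\mu_2(x_2),\quad\Pi^+r_2x_2-\omega\,e^{-2T\Lc'}\Pi^+r_1x_1\\[2pt]
\dot y+v(y),\quad e_1x_1-y(-T),\quad e_2x_2-y(T)
\end{pmatrix},
\end{equation}
where $y\in L^2_{5/4}([-T,T];F)$. The cut-off in $v$ has no effect near our zero set.

The terms containing $\omega$ are smoothing, hence compact. For every $\omega$, the zeros of \eqref{E:reduced} with $\|x_i\|\le R$ and with $y$ in $Q$ correspond to the points of $Z_{1,\omega}$. By Lemma \ref{L:second} they form an isolated zero set, so we may move $\omega$ from $1$ to $0$. Combined with \eqref{E:first}, this shows that $[\mu_E]$ is the class of
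\begin{equation}\label{E:ode}
\big(f_1(x_1),\ f_2(x_2),\ \dot y+v(y),\ e_1x_1-y(-T),\ e_2x_2-y(T)\big)
\end{equation}
at the zeros lying over $Z_T$.

\subsection{The third homotopy}

Put $u_1=\vp_T(e_1x_1)$ and $u_2=\vp_{-T}(e_2x_2)$. We change the last three entries of \eqref{E:ode} in four stages, each by compact terms.
\begin{enumerate}
\item Replace the last two entries by $\vp_{T-s}(e_1x_1)-y(-s)$ and $\vp_{s-T}(e_2x_2)-y(s)$, and move $s$ from $T$ to $0$. They become $u_1-y(0)$ and $u_2-y(0)$.
\item Replace $\dot y+v(y)$ by $\dot y+\tau v(y)$, and move $\tau$ from $1$ to $0$.
\item Subtract $\tau$ times the last entry from the previous one, and move $\tau$ from $0$ to $1$. The last two entries become $u_1-u_2$ and $u_2-y(0)$.
\item Replace the last entry by $\tau u_2-y(0)$, and move $\tau$ from $1$ to $0$.
\end{enumerate}
At every moment a zero satisfies $\Gamma_T(x_1,x_2)=0$. Conversely, each zero of $\Gamma_T$ extends to exactly one zero $(x_1,y,x_2)$, where $y$ solves an initial value problem for a complete vector field. This solution depends continuously on all the data. So the zeros lying over $Z_T$ form an isolated zero set throughout.

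\begin{proof}[Proof of Theorem \ref{T:main}]
The three homotopies end at the direct sum of $\Gamma_T$ and the linear isomorphism $y\mapsto(\dot y,-y(0))$. By (L1) and (L2), $[\mu_E]=[\Gamma_T,Z_T]$. The linear parts of these steps identify $\ind l$ with $\ind l_1+\ind l_2-F$. By Lemma \ref{L:admissible} and Proposition \ref{P:finite}, the class $[\Gamma_T,Z_T]$ equals $\eps\circ(\Psi(E_1)\wedge_\Jc\Psi(E_2))$.
\end{proof}

\section{Excision and Connected Sum Formulas}

\subsection{Minimal necks}

Suppose that $Y$ is minimal, and use a metric as in the definition. Then $\Lc$ is invertible on $V$, so $F$ splits into subbundles $F^-=F\cap V_{<0}$ and $F^+=F\cap V_{>0}$.

\begin{proposition}\label{P:minimal}
For large $\lambda$ the index pairs can be chosen so that $I_1\simeq S_{F^-}$ and $I_2\simeq S_{F^+}$, and so that $\eps$ is induced by the isomorphism $(y_1,y_2)\mapsto y_1-y_2$. Consequently $\Psi(E_1)$ and $\Psi(E_2)$ are stable cohomotopy classes, twisted by $\ind l_1-F^-$ and $\ind l_2-F^+$, and
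\[
[\mu_E]=\Psi(E_1)\wedge_\Jc\Psi(E_2).
\]
\end{proposition}

\begin{proof}
Let $x=(\psi,a)$ be an exact solution on $\R\times Y_b$ with $|x|<\infty$. In temporal gauge it is a gradient line of the Chern-Simons-Dirac functional \cite[Ch.~4]{KM}. This functional is gauge invariant because $b_1(Y_b)=0$, and it is bounded along $x$. So $x$ has critical limit points at both ends. There is only one critical gauge orbit, so the functional is constant along $x$ and $\psi=0$. Then $a=0$ by \eqref{E:linear}.

By Lemma \ref{L:limit}, the supremum of $|y|$ over complete orbits $y$ in $Q$ therefore tends to zero as $\lambda\to\infty$. On the other hand, the Green's kernel of $\partial_t+\Lc$ has norm at most $C|t|^{-3/4}e^{-\delta|t|}$ from $V_0$ to $V_{3/4}$, for some $\delta>0$. Convolving it with $q_\lambda(y)$ gives $|y|\le C'|y|^2$, with $C'$ independent of $\lambda$. So for large $\lambda$, the set $\Inv Q$ is the zero section.

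Let $N_1=N_2$ be the fibre product of the closed $L^2$ disk bundles of radius $\rho$ in $F^-$ and $F^+$. Let $L_1$ be the face where the $F^-$ component has norm $\rho$, and $L_2$ the face where the $F^+$ component does. Since $q_\lambda$ is quadratic, for small $\rho$ the vector fields $-(\Lc'+\tau q_\lambda)$ with $\tau\in[0,1]$ all point strictly outwards on $L_1$ and inwards on $L_2$. So these are index pairs for all $\tau$, with isolating neighbourhood $N_1$. Contracting the closed disk factors gives $I_1\simeq S_{F^-}$ and $I_2\simeq S_{F^+}$.

Forming the pairing over $B\times[0,1]$ reduces its computation to $\tau=0$. There it restricts on $S_{F^-}\wedge_BS_{F^+}$ to the map induced by $(y_1,y_2)\mapsto e^{-t\Lc'}y_1-e^{t\Lc'}y_2$. This is homotopic through isomorphisms to $y_1-y_2$. The formula now follows from Theorem \ref{T:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:excision}]
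Choose the auxiliary data on each of the four pieces once. Choose a single Floer datum as in Proposition \ref{P:minimal} that is sufficiently large for all four unions. Then both sides of the formula equal the smash product of the four classes $\Psi(E_i)$, over the fibre product of the $\Jc_i$. The index bundles are identified by reordering summands.

A metric of positive scalar curvature has the properties required for minimality, by the Weitzenb\"ock formula. Connected sums of spherical space forms admit such metrics. By Bamler-Kleiner \cite{BaK}, the space of positive scalar curvature metrics on a closed orientable 3-manifold is empty or contractible. So any bundle with such a fibre has a continuous family of these metrics, which can be smoothed because the condition is open. The family is invariant under $S^1$ and $\Pin(2)$, since these groups act trivially on $Y$.
\end{proof}

\subsection{Connected sums}

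\begin{proof}[Proof of Theorem \ref{T:sum}]
Let $E_j$ be the complement in $E_j'$ of the open disk bundle of $\xi_j$, for $j=1,2$. Put $E_4=D(\xi_1)$ and $E_3=D(\xi_2)$, and let $Y=S(\xi_1)$ with its round metric. Then $Y$ is minimal and
\[
E_1\cup E_2=E,\qquad E_1\cup E_4=E_1',\qquad E_3\cup E_2=E_2',\qquad E_3\cup E_4=S(\R\oplus\xi_1).
\]
All four unions satisfy the hypotheses of Theorem \ref{T:main}. When $\widetilde B=B$, the gauge transformations $g_\theta$ on $E_j'$ equal $1$ on the disks, so $[\mu_{E_j'}]$ is the invariant defined using the given section.

By Theorem \ref{T:excision}, it remains to show that the last family has the identity as its class. Its fibres are unions of 4-spheres. Give them the round metric and a connection with flat determinant. Then $l$ is invertible and $c$ is homogeneous quadratic. If $lx+\tau c(x)=0$ with $\tau>0$, then $\tau x$ is a monopole, so $x=0$ by the Weitzenb\"ock formula. By (L1), the class is that of the isomorphism $l$, which is the identity.
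\end{proof}

\subsection{Dehn twists}

We end with a consequence of Theorem \ref{T:main} for necks that need not be minimal. Let $X=X_1\cup_{Y_0}X_2$ satisfy its hypotheses over a point. Let $K$ be a compact Lie group that acts on $Y_0$ and its spinor bundle, commutes with $G$, and preserves the metric, the \spinc{} structure and the connection. For a smooth map $\gamma:B\to K$, let $E_\gamma$ be obtained by gluing $B\times X_1$ to $B\times X_2$ by $\gamma$. If $\gamma$ is the loop given by a lift of the circle action on a Seifert fibred $Y_0$, then $E_\gamma$ is the mapping torus of the Dehn twist along $Y_0$.

\begin{corollary}
There are sufficiently large Floer data on $Y_0$ for which $K$ acts on $I_1$ and
\[
[\mu_{E_\gamma}]=\eps\circ\big((\gamma\cdot\Psi(X_1))\wedge\Psi(X_2)\big).
\]
\end{corollary}

\begin{proof}
Take $V^+=V_{>\lambda}$ and $V^-=V_{<-\lambda}$ on $Y_0$. The flow is then $K\times G$-equivariant, so the index pairs can be chosen $K\times G$-invariant. Pull this datum back to $B\times Y_0$. The pieces of $E_\gamma$ are product families, except that $r_1$ is replaced by $\gamma(b)r_1$. As $\gamma(b)$ commutes with $\Pi^-$, $p$ and $\vp$, the relative class of the first piece over $b$ is $\gamma(b)\circ\Psi(X_1)$. Now apply Theorem \ref{T:main}.
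\end{proof}

\end{document}
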